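\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pth}{\mathrm{path}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Major}{\mathrm{Major}}
\newcommand{\Prophets}{\textsf{Free-Order Prophets}\xspace}
\newcommand{\Pandora}{\textsf{Pandora's Box with Commitment}\xspace}
\newcommand{\ProbeTopr}{\textsf{ProbeTop}-$r$\xspace}
\newcommand{\Packing}{\textsf{Stochastic Packing}\xspace}

\title{Efficient Approximation Schemes for Adaptive Selection\\ under Laminar and Minor-Free Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study probing and stopping problems in which a policy chooses the order of inspection and the number of constraints grows with the input. Our main result is an efficient polynomial time approximation scheme (EPTAS), relative to the optimal adaptive policy, for a class of stochastic dynamic programs whose state is spread over a tree of bounded height and arbitrary degree.

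As a consequence, we obtain an EPTAS for Free-Order Prophets and for Pandora's Box with Commitment under every laminar matroid, and under the cycle matroid of every planar or $H$-minor-free graph. For cycle matroids of general graphs, we show that there is no PTAS unless $\mathrm{NP}\subseteq\mathrm{BPP}$. For selection-stopping problems, these results answer the question of Segev and Singla about matroid constraints, and they determine which minor-closed graph classes admit approximation schemes. We also obtain an EPTAS for stochastic matching with patience on minor-free graphs, and for adaptive ProbeTop-$r$ with arbitrary $r$.
\end{abstract}

\section{Introduction.}

In adaptive stochastic optimization, a decision maker examines random items one at a time and may base each decision on everything seen so far. The best such policy solves a dynamic program with exponentially many states. The basic algorithmic question is how closely one can approach it in polynomial time.

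Take a firm that interviews candidates with independent random values, in an order of its choice, and must accept or reject each one on the spot. With a single opening, this is the \Prophets problem. It is NP-hard~\cite{ASZ20}, and it has an EPTAS by the work of Segev and Singla~\cite{SS21} and of Liu et al.~\cite{LLP21}. A large firm, however, has a quota for every team, department and division. The feasible sets of hires then form a \emph{laminar matroid}, and an acceptance in one team may change whom to interview next in every other team. The same effect appears when the items are edges of a network and the accepted edges must form a forest or a matching.

Linear relaxations give constant factors for such problems. The known approximation schemes for free-order problems summarize the entire state by constantly many parameters, so they can track only constantly many constraints. Segev and Singla~\cite[Section~7]{SS21} asked whether their results extend to multiple selections under matroid constraints, and singled out laminar matroids. More generally:
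\begin{quote}
\emph{Can the optimal adaptive policy be approximated to any accuracy when the number of interacting constraints is unbounded?}
\end{quote}

\subsection{Main results.}

Distributions are finitely supported and given explicitly. The benchmark $\OPT$ is the value of the best policy, which may also choose the order adaptively. An EPTAS is a randomized algorithm that computes and executes a policy of expected value at least $(1-\eps)\OPT$ in time $t(\eps)\cdot\mathrm{poly}(|\mathcal I|)$, where $|\mathcal I|$ is the input length. Our functions $t$ are computable but extremely large.

\paragraph{Laminar matroids.} In \Prophets under a matroid, the accepted elements must be independent, and we maximize their expected total value. In \Pandora, every inspection also has a cost, which is subtracted.

\begin{theorem}\label{thm:laminar}
\Prophets and \Pandora have an EPTAS under laminar matroids of arbitrary depth and capacities.
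\end{theorem}

For matroids, the factor $1-1/e$ is attainable for \Prophets~\cite{EHKS24}. To our knowledge, no PTAS was known even for disjoint quotas together with one global quota.

\paragraph{Graphic matroids.} Here the elements are the edges of a multigraph, and the accepted edges must form a forest.

\begin{theorem}\label{thm:graphic}
For every fixed graph $H$, \Prophets and \Pandora have an EPTAS under cycle matroids of $H$-minor-free graphs, even with an additional bound on the number of inspections.
\end{theorem}

\begin{theorem}\label{thm:hard}
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, \Prophets has no PTAS under cycle matroids of general graphs, even for three-point distributions.
\end{theorem}

Thus, under this assumption, a minor-closed class of graphs admits an approximation scheme if and only if it is not the class of all graphs.

\paragraph{Matching and probing.} In \emph{stochastic matching with patience}~\cite{CIK09,BGL12}, each edge has a weight and exists independently with a given probability. Only edges with two unmatched endpoints may be probed, a probed edge that exists joins the matching, and each vertex tolerates a given number of probes. In adaptive \ProbeTopr, we probe at most $k$ independent non-negative variables and receive the sum of the $r$ largest values seen.

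\begin{theorem}\label{thm:probing}
For every fixed $H$, there is an EPTAS for weighted stochastic matching with patience on $H$-minor-free graphs. There is also an EPTAS for adaptive \ProbeTopr with $r$ part of the input, even if the variables are the edges of an $H$-minor-free graph and the probed edges must form a forest or a matching.
\end{theorem}

We know of no earlier PTAS for the first problem, even on trees. The second contains adaptive \textsf{ProbeMax}~\cite{SS21} and the case of constant $r$, for which Fu et al.~\cite{FLX18} gave a PTAS.

\subsection{High-level technical overview.}

All of our algorithms go through one problem. In a \emph{tree program}, each node of a tree of bounded height has a bounded number of states, and each action reads and raises the states on one root path. Deterministic problems of this form are solved bottom-up. This fails for adaptive problems, since the policy may move between subtrees arbitrarily often and carry information from each one to all the others.

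We show that little of this information is needed. First, we identify a \emph{core} of constantly many nodes, which grows during the run, such that every subtree hanging from it has a tiny effect on it. Subtrees with an intermediate effect are dropped by a pigeonhole argument. The core depends on the history, so a node may join it after its subtree has been partly used. We remove this dependence by giving the policy a fresh copy of the subtree.

Second, we group the actions outside the core into constantly many blocks. If we also fix all randomness outside the core, the policy becomes a decision tree of constant size, called a \emph{plan}. Such a plan could rely on lucky outcomes outside the core. A martingale argument, applied to dual prices, shows that a typical plan does not.

Finally, we enumerate plans. At given prices, each hanging subtree faces a tree program of smaller height, which we solve recursively. Bipartite matching then finds the nodes that should form the core.

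Minor-free graphs reduce to bounded height by random vertex deletion. Laminar matroids need a further idea, because one element may lie in quotas of every order of magnitude. We blend many independent runs of the optimal policy, changing the blend slowly from one scale to the next. This makes the number of acceptances in large sets predictable while nearly preserving all smaller quotas.

\paragraph{Comparison to earlier schemes.} Block-adaptive policies were introduced by Bhalgat et al.~\cite{BGK11} and developed in~\cite{LY13,FLX18}. Our Lemma~\ref{lem:block} is a version of their blocking argument. Segev and Singla~\cite{SS21} obtain efficient schemes by enumerating coarse descriptions of a policy and then solving an assignment problem, and we follow this outline. These works treat one global state and single-use items, which roughly corresponds to height one. The new step is to handle unboundedly many subtrees, each with its own exponentially large adaptive problem.

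\subsection{Further related work.}

When the arrival order is prescribed, Anari et al.~\cite{ANSS19} give a PTAS for laminar matroids of constant depth. We borrow their idea of enforcing large capacities only in expectation. DeHaan and Pashkovich~\cite{DP24} treat laminar matroids with left-to-right arrivals, and prove that the prescribed-order problem is PSPACE-hard to approximate for graphic matroids. None of these results concerns policies that choose the order. Recent schemes for free-order problems cover query-commit matching on a star~\cite{DGM26} and non-adaptive top-$k$ selection~\cite{Liu26}. Decoupling by prices is classical for bandit problems~\cite{Whi88,GM13}, and deleting vertices to simplify a planar graph goes back to Baker~\cite{Bak94}.

\section{EPTAS for Tree Programs.}\label{sec:tree}

\subsection{Problem description and main result.}

A tree program consists of three parts.
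\begin{itemize}
\item A rooted tree with $n$ \emph{nodes} and height at most $h$. Each node has a poset of at most $D$ \emph{states} with a least element, in which it starts. We write $\pth(u)$ for the nodes from the root to $u$, inclusive.
\item A rooted \emph{scenario tree} with at most $S$ vertices. One of its leaves is drawn uniformly and kept hidden. The current scenario is initially its root.
\item A list of \emph{actions}. An action $\alpha$ belongs to a node $x$. It has a \emph{context}, consisting of a scenario and a state for each node of $\pth(x)$, and a reward $w(\alpha)\ge0$. It also has a distribution over new states for $\pth(x)$. Every outcome weakly raises these states and strictly raises that of $x$.
\end{itemize}
In each step, a policy may perform an action whose context is current, advance the scenario one step toward the hidden leaf, or stop. It may also make a \emph{free move}, which raises any states in any way and earns nothing. The goal is to maximize the expected total reward. Scenarios are needed only for our induction.

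\begin{theorem}\label{thm:main}
In time $f(\eps,h,D,S)\cdot|\mathcal I|^{O(1)}$, with an absolute constant in the exponent, we can compute with high probability a policy of value at least $(1-\eps)\OPT$. The policy runs within the same time bound.
\end{theorem}

Free moves allow us to \emph{simulate} an action: we draw its outcome privately and copy it by a free move. They also make all states reachable. Since every scenario can be reached with probability at least $1/S$, the optimal remaining reward from any position is at most $S\cdot\OPT$. If $w_{\max}$ is the largest reward, then $w_{\max}/S\le\OPT\le nDw_{\max}$. By trying $O(\log(nDS))$ scalings, we may assume that $1\le\OPT\le2$. It then suffices to lose $O(\eps)$ additively.

\paragraph{Outline.} We use induction on $h$. For $h=0$ there are at most $DS$ positions, and dynamic programming is exact. For $h\ge1$, Steps~1--3 show that a good plan exists, Step~4 optimizes the subtrees outside the core, and Section~\ref{sec:final} assembles the policy.

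Let $\Lambda=4S/\eps$. We choose further parameters in the order $K,\gamma,\eta,\theta$. The last three are computable functions of $K,\eps,h,D,S$, and we write $\theta(K)$ for the final one. We also put $N=KD+S$ and $A=KD^{h+1}+S$, and require $\theta\le\eps/N$.

\subsection{Step 1: Separating a small core.}

We compare the tree program with the following one-player \emph{core game}, which has parameters $K$ and $\theta$.

At any time, at most $K$ nodes are \emph{open}. Initially only the root is open, and the player may open any child of an open node. For each child $c$ of an open node $u$, the node $u$ owns a private copy of the subtree of $c$, called a \emph{satellite}. When $u$ is opened, it and its satellites are in their initial states, whatever has happened in other copies. The \emph{public position} consists of the scenario, the open nodes and their states.

A \emph{jump} $\sigma$ of an open node $u$ is a new, strictly higher state vector for $\pth(u)$. Jumps of different nodes are regarded as different. For an action $\alpha$ at a proper descendant of $u$, let $p_\alpha(\sigma)$ be the probability that $\alpha$ moves $\pth(u)$ to $\sigma$. The \emph{load} of $\alpha$ on $u$ is
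\[ w(\alpha)+\sum_\sigma p_\alpha(\sigma). \]
There are two kinds of moves.
\begin{itemize}
\item A \emph{major move} opens a node, advances the scenario, strictly raises states of open nodes, or performs an action at an open node.
\item A \emph{minor move} takes place in a satellite of an open node $u$. It is either a free move within the satellite, or an action $\alpha$ whose context matches the public position and the satellite. In the latter case, the satellite moves according to the outcome of $\alpha$ \emph{conditioned on no jump}. Independently, at most one jump occurs, namely $\sigma$ with probability $p_\alpha(\sigma)$.
\end{itemize}
The total load of the actions in each satellite may not exceed $\theta$, and the total reward may not exceed $\Lambda$. Every run has fewer than $N$ major moves and jumps. At any time there are at most $A$ possible jumps, and every major move has at most $A$ outcomes.

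\begin{lemma}\label{lem:core}
For some $K$ in a list of $\lceil h/\eps\rceil$ values that depend only on $\eps,h,D,S$, the core game with parameters $K$ and $\theta(K)$ has value at least $\OPT-5\eps$.
\end{lemma}
\begin{proof}
Stop an optimal policy just before its reward would exceed $\Lambda$, and call the result $\pi$. This happens with probability at most $2/\Lambda$, so the loss is at most $4S/\Lambda=\eps$.

For $\tau\in(0,1]$, we define the \emph{$\tau$-core} along a run of $\pi$. It starts as the root. Just before an action is performed, we walk down the path to its node. Each node $c$ on this path whose parent is in the $\tau$-core adds the action's load on that parent to its \emph{$\tau$-account}. It joins the $\tau$-core as soon as this account exceeds $\tau$.

If $u$ has children, at most $hD$ actions change $\pth(u)$. Hence, conditional on the history when $u$ joins, the accounts of its children have expected total at most $G=\Lambda+hD$. So at most $G/\tau$ of them join in expectation, and the expected size of the $\tau$-core is at most $(h+1)(G/\tau)^h$. Its size therefore exceeds
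\[ K(\tau)=\lceil(\Lambda/\eps)(h+1)(G/\tau)^h\rceil \]
with probability at most $\eps/\Lambda$. By induction on depth, decreasing $\tau$ can only increase the accounts and the core at every time.

Let $\tau_0=1$ and $\tau_{i+1}=\min\{\tau_i,\theta(K(\tau_i))\}$. Call an action \emph{heavy} for $i$ if its node is in the $\tau_i$-core when it is performed. Otherwise, let $c$ be the highest node on its path outside this core. The action is \emph{medium} for $i$ if $c$ is in the $\tau_{i+1}$-core, and \emph{light} otherwise. If an action is medium for $i$, then the $\tau_{i+1}$-core contains strictly more of its path than the $\tau_i$-core. Thus each action is medium for at most $h$ indices. Choose $i<\lceil h/\eps\rceil$ for which medium actions have expected reward at most $2\eps$, and put $K=K(\tau_i)$.

We play the core game by maintaining a run of $\pi$ and opening its $\tau_i$-core. We stop if this would open more than $K$ nodes, which loses at most $\eps$. When a node is opened, free moves bring it and its satellites to their states in the run. We abandon a satellite when its root enters the $\tau_{i+1}$-core or when it causes a jump.

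Heavy actions are performed as major moves. Light actions in satellites that have not been abandoned are performed as minor moves. If such a move causes no jump, we report its outcome to $\pi$. If it causes a jump, we report an outcome drawn conditionally on that jump. All other actions are simulated. Free moves keep the open nodes and the remaining satellites in agreement with the run, which has the correct distribution.

The load spent in a satellite is included in the $\tau_{i+1}$-account of its root, so it is at most $\tau_{i+1}\le\theta$. For the same reason, the light actions lost after one jump have total reward at most $\theta$. Jumps thus cost at most $N\theta\le\eps$.
\end{proof}

\subsection{Step 2: Deferring jumps.}

Let $1/\gamma$ be a large integer, with $A\gamma\le1$ and $\theta\le\gamma$. The \emph{blocked game} is the following variant of the core game. It has at most $L=N(\lceil\gamma^{-3/2}\rceil+1)$ \emph{rounds}, each of one of two kinds.
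\begin{itemize}
\item A major move. Its payoff and its outcome probabilities are rounded down to multiples of $\gamma$, and with the remaining probability the game ends.
\item A \emph{block}, which is a sequence of minor moves during which no jump occurs. At its end, for each possible jump $\sigma$, let $z(\sigma)$ be the least positive multiple of $\gamma^2$ that is at least the sum of $p_\alpha(\sigma)$ over the block. We require $\sum_\sigma z(\sigma)\le3\gamma$. Then at most one jump occurs, namely $\sigma$ with probability $z(\sigma)$.
\end{itemize}

\begin{lemma}\label{lem:block}
For $\gamma$ small enough, the value of the blocked game is at least that of the core game minus $\eps$.
\end{lemma}
\begin{proof}
Major moves and jumps divide a run into at most $N$ epochs. Put $T=\lceil\gamma^{-3/2}\rceil$. By induction on the number of epochs that can remain, it suffices to replace one epoch by at most $T+1$ rounds with loss at most $\eps/N$, where the resulting position is evaluated by its value in the core game.

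Follow an optimal policy for the core game with jumps suppressed, until it stops or makes a major move. Close a block at that point, and whenever the total jump probability of the block reaches $\gamma$. This total is at most $2\gamma$, so the block is legal. Give up after $T$ full blocks. We compare the two games conditionally on this sequence of minor moves.

In the core game, $T$ full blocks pass without a jump with probability at most $e^{-T\gamma}\le\sqrt\gamma$. Consider a block in which the probabilities of $\sigma$ sum to $p(\sigma)$. Given that the core game reaches this block, its first jump there is $\sigma$ with probability in $[p(\sigma)-4\gamma^2,p(\sigma)]$. Also $z(\sigma)\in[p(\sigma),p(\sigma)+\gamma^2]$. We can therefore couple the games so that all blocks have the same outcomes, except with probability $5A\gamma^2T\le10A\sqrt\gamma$.

Suppose that the coupling succeeds. The blocked game then collects at least as much reward from minor moves. After a jump $\sigma$, however, it continues from the end of the block and not from a point inside it. Let $V_\sigma(j)$ be the value of the core game after the jump $\sigma$, with satellites and budgets as they are after $j$ blocks. This value can only decrease under minor moves, since free moves reproduce their effect. The expected loss from the delay is thus at most
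\[ \sum_\sigma\sum_j2\gamma\,\big(V_\sigma(j-1)-V_\sigma(j)\big)\le2\gamma A\Lambda . \]
Rounding the final major move costs at most $\gamma+\gamma A\Lambda$. The total loss is $O(A\Lambda\sqrt\gamma)$, which is at most $\eps/N$ for small $\gamma$.
\end{proof}

\subsection{Step 3: Fixing a plan.}

A \emph{plan} $\Pi$ is a decision tree for the public part of the blocked game. Each \emph{vertex} is a round and has at most one child per outcome, where a missing child means that play stops. A block $v$ is recorded only by its vector $z_v$. Nodes are referred to by abstract \emph{names}, which form a rooted tree and carry posets of states. An action at an open node is recorded by that node's name, its context, and its rounded reward and distribution.

A plan determines the public position at each vertex $v$, the probability $P(v)$ of reaching $v$, and the expected reward $\Major(\Pi)$ of its major moves. The number of plans is bounded independently of $n$ and $\theta$. Let $U$ bound the number of vertices and the number of names in a plan.

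A node $x$ \emph{fits} a name $u$ if $\pth(x)$ and $\pth(u)$ carry the same sequence of posets, and each action recorded for $u$ is the rounding of an action at $x$. An \emph{embedding} is an injective map $\iota$ from names to fitting nodes that preserves the parent relation.

Fix $\Pi$, a name $u$, a fitting node $x$, and a child $c$ of $x$. A \emph{strategy} $X$ for the satellite at $c$ chooses its minor moves in every block where $u$ is open. It sees only the path taken in $\Pi$ and its own history. Let $R(X)$ be its expected reward when this path is drawn according to $P$. For each such block $v$ and each jump $\sigma$ of $u$, let $p_{v\sigma}(X)$ be the expected sum of $p_\alpha(\sigma)$ over its actions in $v$, given that the path reaches $v$. Let $z$ collect the corresponding numbers $z_v(\sigma)$.

Call $X$ \emph{thin} if its total load never exceeds $\theta$. For a vector of prices $y\ge0$, define
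\[ \varphi_c(y)=\max_{X\text{ thin}}\big(R(X)-y\cdot p(X)\big),\qquad
\val(\Pi,u,x)=\min_{y\ge0}\Big(y\cdot z+\sum_{c}\varphi_c(y)\Big), \]
where the sum is over the children of $x$. The minimum is attained because $z>0$. Finally, put
\[ \Val(\Pi,\iota)=\Major(\Pi)+\sum_u\min\{\Lambda,\val(\Pi,u,\iota(u))\}. \]

\begin{lemma}\label{lem:plan}
For $\theta$ small enough, some embedded plan has $\Val(\Pi,\iota)$ at least the value of the blocked game minus $2\eps$.
\end{lemma}
\begin{proof}
\emph{Unfold} an optimal deterministic policy for the blocked game: play its first round, and then continue separately after each possible outcome of that round, with independent randomness for the minor moves in each branch. This gives a random embedded plan, together with realized minor moves in each of its blocks. Let $F$ be the sum, over all vertices $v$, of $P(v)$ times the reward realized at $v$. Then $0\le F\le\Lambda$, and $\E F$ is the value of the blocked game. Let $F_u$ be the part of $F$ earned in the satellites of $u$. We claim that, with probability at least $1-\eps/\Lambda$,
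\begin{equation}\label{eq:claim}
F_u\le\val(\Pi,u,\iota(u))+\eps/U\qquad\text{for all names }u.
\end{equation}
Some outcome then satisfies both~\eqref{eq:claim} and $F\ge\E F-\eps$, which proves the lemma.

We may ignore triples $(\Pi,u,x)$ with $\val(\Pi,u,x)>\Lambda$. For each other triple, fix minimizing prices $y$. Let $\psi_c(v,\xi)$ be the maximum of $R-y\cdot p$, counting only the subtree of $\Pi$ rooted at $v$, when the satellite at $c$ starts from $\xi$. Here $\xi$ consists of its states and its remaining load budget. Four properties follow from this definition.
\begin{enumerate}
\item[(a)] Minor moves never increase $\psi_c(v,\cdot)$, because free moves reproduce their effect.
\item[(b)] $\psi_c(v,\xi)\ge\sum_{v'}\psi_c(v',\xi)$, summed over the children $v'$ of $v$, because the satellite may idle at $v$.
\item[(c)] For an action $\alpha$ in block $v$, the net reward $P(v)w(\alpha)-\sum_\sigma y_{v\sigma}p_\alpha(\sigma)$ is at most the expected decrease that $\alpha$ causes in $\psi_c(v,\cdot)$.
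\item[(d)] $0\le\psi_c(v,\xi)\le\varphi_c(y)\le\theta$.
\end{enumerate}
Let $\Delta_v$ be the realized decrease of $\sum_c\psi_c(v,\cdot)$ during block $v$. Let $\bar\Delta_v$ be the sum of the conditional expected decreases over the moves of this block. Suppose that the unfolding produces $\Pi$, with $\iota(u)=x$. The realized jump probabilities are at most $z$, so (c) gives $F_u\le y\cdot z+\sum_v\bar\Delta_v$. Telescoping with (b) gives $\sum_v\Delta_v\le\sum_c\varphi_c(y)$. Hence
\begin{equation}\label{eq:noise}
F_u\le\val(\Pi,u,x)+\sum_v(\bar\Delta_v-\Delta_v).
\end{equation}

The plan is random, so we bound the last sum for all plans at once. Fix any $\Pi$, a name $u$, and a block $v$ at which $u$ is open. Consider the branch of the unfolding with the same sequence of outcomes as the path to $v$. Suppose that its earlier rounds agree with $\Pi$, and condition on them. They determine the node $x$ that plays the role of $u$, and hence the functions $\psi_c$. If $x$ fits $u$ and $\val(\Pi,u,x)\le\Lambda$, then $\bar\Delta_v-\Delta_v$ is well defined for the next round, whatever happens later or on other branches. In all other cases, set it to zero.

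This quantity is a sum of martingale differences. By (a) and (d), each realized decrease lies in $[0,\theta]$, and the decreases sum to at most $\sum_c\varphi_c(y)\le\Lambda$. Therefore
\[ \E(\bar\Delta_v-\Delta_v)^2\le\theta\Lambda . \]
The number of triples $(\Pi,u,v)$ depends on neither $n$ nor $\theta$. For small $\theta$, Chebyshev's inequality shows that all these quantities are at most $\eps/U^2$ with probability at least $1-\eps/\Lambda$. Now~\eqref{eq:noise} implies~\eqref{eq:claim}.
\end{proof}

\subsection{Step 4: Computing the strategies.}

We use a standard conversion of prices into budgets, which we will need again in Section~\ref{sec:laminar}.

\begin{lemma}\label{lem:price}
Consider strategies $X$ with reward $R(X)\ge0$ and cost $p(X)\in\mathbb R^m_+$, including an idle strategy with zero reward and cost. Suppose that, for every $y\ge0$, an oracle returns $X$ with $R(X)-y\cdot p(X)\ge(1-\eta)\Phi(y)$, for some function $\Phi\ge0$. Let $z>0$ and $W,\delta>0$, and suppose that we can estimate rewards within $\delta/2$ and costs within $\eta z/2$. With $(2+mW/\delta)^m$ oracle calls, we can find a number $\rho\ge0$ and a mixture of the returned strategies with cost at most $(1-\eta)z$ and reward at least
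\[ \rho\ge(1-3\eta)\min\Big\{W,\ \inf_{y\ge0}\big(y\cdot z+\Phi(y)\big)\Big\}-2\delta . \]
\end{lemma}
\begin{proof}
Call the oracle on all $y$ for which each $y_jz_j$ is a multiple of $\delta/m$ in $[0,W+\delta/m]$. Obtain estimates $\hat R\in[R,R+\delta]$ and $\hat p\in[p-\eta z,p]$. Maximize $\hat R$ subject to $\hat p\le z$ over mixtures of these strategies and the idle one. By LP duality, the optimum is $\lambda=y\cdot z+\max_X(\hat R(X)-y\cdot\hat p(X))$ for some $y\ge0$, and $\lambda\ge y\cdot z$. If $\lambda<W$, round $y$ up to a grid point $y'$. The strategy returned for $y'$ shows that
\[ \lambda\ge y'\cdot z-\delta+(1-\eta)\Phi(y'). \]
The optimal mixture has true cost at most $(1+\eta)z$ and true reward at least $\lambda-\delta$. Use it with probability $1-2\eta$, idle otherwise, and put $\rho=(1-2\eta)\max\{0,\lambda-\delta\}$.
\end{proof}

Set $\eta=\eps/(U\Lambda)$ and $\bar\theta=2\theta/\eta$.

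\begin{lemma}\label{lem:sat}
Given $\Pi$, $u$ and a fitting node $x$, we can compute a non-negative number $\rho(\Pi,u,x)\ge\min\{\Lambda,\val(\Pi,u,x)\}-5\eps/U$ and independent strategies $X_c$ for the children of $x$, such that:
\begin{enumerate}
\item[(i)] $\sum_cR(X_c)\ge\rho(\Pi,u,x)$ and $\sum_cp(X_c)\le(1-\eta)z$;
\item[(ii)] given any history, and for any continuation of the path in $\Pi$, the expected load that $X_c$ has yet to spend is at most $\bar\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $y$ and $c$, we build a tree program on the subtree of $c$, with $\Pi$ as its scenario tree. We add to $c$ a new greatest state, \emph{dead}, which occurs in no context. Consider a block $v$ where $u$ is open, and an action $\alpha$ in this subtree that matches the public position at $v$. If $\alpha$ has load at most $\theta$ and positive net reward $P(v)w(\alpha)-\sum_\sigma y_{v\sigma}p_\alpha(\sigma)$, we create a copy of it for scenario $v$. The reward of the copy is this net reward, divided by the probability that a uniform leaf of $\Pi$ lies in the subtree of $v$. Its outcome is that of $\alpha$ conditioned on no jump, except that $c$ independently dies with probability equal to the load of $\alpha$ divided by $\bar\theta$.

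A policy for this program is a strategy, and its value is $R-y\cdot p$. It satisfies (ii), because its expected remaining load is at most $\bar\theta$ times the probability of dying. Conversely, we can follow any thin strategy, simulating its actions of non-positive net reward. Whatever its run, $c$ survives with probability at least $1-\theta/\bar\theta=1-\eta/2$. So the program has optimum at least $(1-\eta/2)\varphi_c(y)$.

This program has height at most $h-1$. By induction, we can find a strategy with $R-y\cdot p\ge(1-\eta)\varphi_c(y)$. Doing so for all children gives an oracle for $\Phi=\sum_c\varphi_c$. Apply Lemma~\ref{lem:price} with $W=\Lambda$ and $\delta=\eta\Lambda$. A run has at most $nD$ actions, each of load at most $1$, so polynomially many samples provide the estimates with high probability. Finally, let each child draw its own grid point from the mixture, independently of the others. This preserves all expectations.
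\end{proof}

\subsection{Final policy and its analysis.}\label{sec:final}

For each $K$ from Lemma~\ref{lem:core} and each plan $\Pi$, we find an embedding that maximizes
\[ Z=\Major(\Pi)+\sum_u\rho(\Pi,u,\iota(u)). \]
This is done bottom-up. The best score for mapping $u$ to $x$ is $\rho(\Pi,u,x)$ plus the weight of a best matching of all children of $u$ to distinct children of $x$. By Lemmas~\ref{lem:core}, \ref{lem:block}, \ref{lem:plan} and~\ref{lem:sat}, the best embedded plan has $Z\ge\OPT-13\eps$.

\begin{lemma}\label{lem:exec}
For $\gamma$ and $\theta$ small enough, an embedded plan and its strategies yield a policy for the tree program of value at least $(1-\eps)Z-\eps$.
\end{lemma}
\begin{proof}
Call a satellite a \emph{phantom} if its root is in the image of $\iota$. Phantoms are run privately and have no real effect. The other satellites are identified with the real subtrees. These subtrees are disjoint from one another and from the image of $\iota$, since this image is closed under taking parents.

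The policy follows $\Pi$. It performs major moves for real. After each outcome, it stops with the probability needed to match the rounded distribution.

In a block $v$, it runs the strategies one after another. A proposed action is performed for real if its satellite is not a phantom, no jump has yet occurred in the block, and the jump probabilities proposed so far, including this one, sum to at most $z_v$ in every coordinate. Otherwise, we draw a no-jump outcome privately, and copy it by a free move if the satellite is real. If a real action causes a jump, its satellite becomes a phantom, and its strategy is given a privately drawn no-jump outcome.

Thus the strategies always see outcomes with the no-jump distributions. Given these outcomes and the earlier rounds, the block causes the jump $\sigma$ with some probability $q(\sigma)\le z_v(\sigma)$, which we can compute at the end of the block. If no jump has occurred, we make the jump $\sigma$ by a free move with probability
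\[ \frac{z_v(\sigma)-q(\sigma)}{1-\sum_{\sigma'}q(\sigma')} . \]
The outcome of the block now has distribution exactly $z_v$, whatever the strategies have seen. So the path in $\Pi$ follows $P$, and the proposed actions have expected reward $Y\ge\sum_u\rho(\Pi,u,\iota(u))$. We bound the three ways of losing this reward.

Earlier jumps in the same block cost at most $3\gamma Y$. There are at most $U+L$ phantoms, and by Lemma~\ref{lem:sat}(ii) each costs at most $\bar\theta$ in expectation.

It remains to consider \emph{overflow}, the event that the probabilities proposed in $v$ exceed $z_v$. Let $C=\sum_tc_t$ be a sum over the actions of one strategy, where $c_t$ lies between $0$ and the load $\ell_t$ of the $t$-th action. By Lemma~\ref{lem:sat}(ii),
\[ \E C^2\le2\,\E\sum_tc_t\sum_{s\ge t}\ell_s\le2\bar\theta\,\E C . \]
The strategies are independent given the path to $v$. Hence the total reward proposed in $v$, and the total probability proposed for each jump, have variance at most $2\bar\theta$ times their mean. By Lemma~\ref{lem:sat}(i) and Chebyshev's inequality, overflow has probability at most $\zeta=2A\bar\theta/(\eta\gamma)^2$. If the reward proposed in $v$ has mean $\mu$, then by Cauchy--Schwarz overflow costs at most $\zeta\mu+\sqrt{2\bar\theta\mu\zeta}\le2\zeta\mu+\bar\theta$.

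The policy therefore earns at least $\Major(\Pi)+(1-3\gamma-2\zeta)Y-(U+2L)\bar\theta$, which suffices for small $\gamma$ and $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound in Lemma~\ref{lem:exec} is computable, and it is valid for every scaling of the rewards. We keep the policy with the best bound, which is $(1-O(\eps))\OPT$.

For each node, one call makes $O(\log n)$ recursive calls on the subtree of that node, where the hidden factor depends only on $\eps,h,D,S$. A chain of calls visits a descending sequence of nodes, and there are at most $2^hn$ such sequences. Since $(\log n)^h=O_h(n)$, there are $O(n^2)$ calls in total, with a hidden factor of the same kind. Each level of recursion multiplies the number of actions and the largest bit length by such a factor, and each call does polynomial work of its own. Running a policy runs one sub-policy per satellite. This gives the stated time bounds.
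\end{proof}

\section{Minor-Free Constraints.}\label{sec:minor}

\subsection{Problem description and main result.}

An instance of \Packing has a graph $G$ in which each vertex owns at most $d$ \emph{rows}. A row is either a \emph{counter} with an arbitrary integer capacity, or a \emph{coordinate} of a vector space over $\mathbb F_2$. Each \emph{item} is attached to a clique of $G$ and has a list of actions, at most one of which may be taken. An action has a non-negative reward and a random outcome. The outcome adds one to some counters and selects at most $d$ vectors, using only rows owned by the clique. An action is \emph{admissible} if each of its outcomes keeps all counters within capacity and all selected vectors linearly independent. A policy takes admissible actions in any adaptive order.

\begin{theorem}\label{thm:packing}
For every fixed $H$, \Packing on $H$-minor-free graphs has a $(1-\eps)$-approximation running in time $f(\eps,d)\cdot|\mathcal I|^{O_H(1)}$.
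\end{theorem}

The constraints are downward closed. Hence any action of a policy may be replaced by a privately drawn outcome, and the only effect is the loss of that action's reward. Each item touches at most $s=d\,|V(H)|$ rows.

\subsection{Step 1: Bounding the capacities.}

Let $k=\lceil2s/\eps^3\rceil$. We replace each capacity $B>2k$ by $k$, and let each increment of that counter \emph{register} independently with probability $(1+\eps)k/B$.

\begin{lemma}
The new instance has optimum at least $(1-3\eps)\OPT$. Any policy for it can be converted to the original instance with a loss of at most an $\eps$ fraction of its value.
\end{lemma}
\begin{proof}
Follow an optimal policy for the original instance. Take each action with probability $1-2\eps$, provided that it is admissible, and simulate it otherwise. Given the run, the number of registered increments of a modified counter is at most a sum of independent indicators with mean at most $(1-\eps)k$. By Chebyshev's inequality, a given action is inadmissible with probability at most $s/(\eps^2k)\le\eps$.

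For the converse, draw in advance a sequence of registration bits for each modified counter. Run the given policy, revealing one bit per increment. Take an action for real only if, for each modified counter that it may increment, the \emph{next} $B$ bits contain at least $k$ ones. These bits are independent of the run so far, so the test fails with probability at most $2s/(\eps^2k)\le\eps$.

Consider the first real action that may increment a given counter. Starting from that action, the policy exhausts the new capacity $k$ within $B$ increments. Hence every real action that may increment this counter is preceded by fewer than $B$ real increments, and so it is admissible.
\end{proof}

\subsection{Step 2: Bounding the height.}

An \emph{elimination forest} of a graph is a rooted forest on its vertices in which every edge of the graph joins an ancestor to a descendant. Every clique then lies on one root path. The following fact is known; see Dvo\v{r}\'ak and Sereni~\cite{DS20}. We recall the construction because we need its running time.

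\begin{lemma}\label{lem:fragile}
Given an $H$-minor-free graph, in time $f(\eps)\cdot|G|^{O_H(1)}$ we can delete a random vertex set, containing each vertex with probability at most $\eps$, and find an elimination forest of the rest whose height depends only on $\eps$ and $H$.
\end{lemma}
\begin{proof}
For any $j\ge2$, one can partition the vertices in polynomial time into $j$ classes such that deleting any class leaves treewidth $O_H(j)$~\cite{DHK05}. Delete a random class, with $j=\lceil2/\eps\rceil$. Using a tree decomposition~\cite{Bod96}, complete the rest to a chordal graph with clique number $\omega=O_H(j)$.

Take the breadth-first layers of a connected chordal graph with clique number at most $\omega\ge2$. Each layer has clique number at most $\omega-1$, and the neighbors of a component of one layer in the previous layer form a clique~\cite{KP08}. Delete every $a$-th layer, with a random offset, and recurse on the components of the other layers. Hang the forest of each component below the deepest surviving vertex of its clique in the previous layer, if there is one. Each root path has at most $a^\omega$ vertices, and each vertex is deleted with probability at most $\omega/a$. Take $a=\lceil2\omega/\eps\rceil$.
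\end{proof}

We apply this lemma with accuracy $\eps/|V(H)|$, and discard each item whose clique loses a vertex. Simulating the discarded items shows that the expected optimum falls by at most an $\eps$ fraction.

\subsection{Step 3: The tree program.}

Replace each vertex of the elimination forest by a path of its rows, and add a common root. Attach each item as a leaf below the deepest row of its clique, with states \emph{unused} and \emph{used}. The state of a counter is its value. The state of a coordinate $x$ is either \emph{empty}, which is the least state, or a stored vector supported on $\pth(x)$ and nonzero at $x$. Different stored vectors are incomparable.

To insert a vector, consider its deepest nonzero coordinate $x$. If $x$ is empty, store the vector there. Otherwise, subtract the vector stored at $x$ and repeat. This is Gaussian elimination, so it reaches zero exactly when the new vector lies in the span of the stored ones. It also stays on one root path. Thus the states on an item's root path determine whether each of its actions is admissible and what it does. We create one action for each admissible context.

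Every packing policy is a policy for this tree program. Conversely, a free move only adds imaginary increments or imaginary vectors, so every policy for the tree program is feasible for the packing instance. The height and the number of states depend only on $\eps,d,H$, and there is a single scenario. Theorem~\ref{thm:main} now gives Theorem~\ref{thm:packing}.

\subsection{Applications.}

A bounded number of global counters can be placed on a new vertex adjacent to all others. This turns a $K_t$-minor-free graph into a $K_{t+1}$-minor-free graph.

\begin{proof}[Proof of Theorem~\ref{thm:graphic}]
Give each vertex a coordinate, and represent each edge by its incidence vector over $\mathbb F_2$. After any history, some optimal policy accepts the inspected value $X$ exactly when it exceeds a threshold. So an edge with inspection cost $c$ gets one action for each $t$ in the support of $X$. The action has reward $\E[X\mathbf 1_{X\ge t}]-c$, increments a global inspection counter, and selects the edge with probability $\Pr(X\ge t)$. Actions of negative reward are removed, since it is better to simulate them. Apply Theorem~\ref{thm:packing}.
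\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:probing}]
For stochastic matching, each vertex has a patience counter and a matching counter of capacity one. Probing an edge earns its weight times its probability and increments both patience counters. If the edge exists, it also increments both matching counters.

For \ProbeTopr, constraints on the probed set are encoded by counters or coordinates as above. Since $\max_i\E X_i\le\OPT\le\sum_i\E X_i$ over the variables that can be probed, we can guess $\mathcal E\in[\OPT/2,\OPT]$. Round all values down to multiples of $\Delta=\eps\mathcal E/r$, losing at most $\eps\mathcal E$. The objective is then
\[ \Delta\sum_{j\ge1}\min\{r,\ \text{number of probed values}\ge j\Delta\}. \]
Create $m=\lceil1/\eps^2\rceil$ global counters of capacity $r$. For $0\le i<m$, a variable $X$ has an action with reward $\E(X-i\Delta)^+$, which increments the counters $j$ with $i<j\le\min\{m,X/\Delta\}$.

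In expectation, this action is paid $\Delta$ for each level $j$ with $i<j\le X/\Delta$. Every level $j$ is paid at most $r$ times, because of counter $\min\{j,m\}$. So the packing value of a policy is at most its true value. Conversely, follow an optimal probing policy, and let $i$ be the number of full counters. This earns exactly the increase in the objective, until counter $m$ is full. That event has probability at most $\OPT/(rm\Delta)\le2\eps$, and the expected increase after it is at most $\OPT$. Apply Theorem~\ref{thm:packing}.
\end{proof}

\section{Laminar Matroids.}\label{sec:laminar}

We now prove Theorem~\ref{thm:laminar}. There are $n$ elements and a laminar family of sets with capacities in $\{1,\dots,n\}$. We may assume that it contains all singletons, with capacity one. As above, each element has a list of actions, each with a non-negative reward and an acceptance probability. Let $1/\eps\ge8$ be an integer.

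\subsection{Step 1: Rounding the capacities.}

Let $\beta_j=\eps^{-4}(1+\eps)^j$. A \emph{$j$-part} is a maximal set of capacity at most $\beta_j$. The $j$-parts partition the elements and refine the $(j+1)$-parts. The \emph{relaxed constraints} consist of all original constraints of capacity at most $\beta_0$, and a cap of $(1+\eps)\beta_j$ on each $j$-part for $j\ge1$.

\begin{lemma}\label{lem:relax}
A policy for the relaxed constraints can be made feasible with a loss of at most a $6\eps$ fraction of its value.
\end{lemma}
\begin{proof}
Take each action with probability $1-4\eps$, provided that for all $j\ge1$ its $j$-part has at most $\beta_{j-1}-1$ real acceptances. Simulate it otherwise. This is feasible, since every set with capacity in $(\beta_{j-1},\beta_j]$ lies in a $j$-part. Given the run, the number of real acceptances in a $j$-part is at most a sum of independent indicators with mean at most $(1-4\eps)(1+\eps)^2\beta_{j-1}\le(1-2\eps)\beta_{j-1}$. So the proviso fails with probability at most $\sum_{j\ge1}1/(\eps^2\beta_{j-1})\le2\eps$.
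\end{proof}

\subsection{Step 2: Blending runs of the optimal policy.}

Put $\nu=\eps^4/24$. Let $M$ be a large integer depending only on $\eps$, and set $J=\lceil M\ln(M/\eps)\rceil$ and $\kappa=3\nu\beta_J$. We call the $J$-parts \emph{components}. Under an optimal policy, let $R_P^*$ be the expected reward in a component $P$, and let $x_P^*$ be the expected number of acceptances in $P$.

\begin{lemma}\label{lem:blend}
Each component $P$ has a policy that obeys the relaxed constraints inside $P$ and earns at least $(1-3\eps)R_P^*$. It accepts at most $x_P^*$ elements in expectation, and never more than $x_P^*+\kappa$.
\end{lemma}
\begin{proof}
We use the Wright--Fisher resampling process of population genetics to divide $P$ among $M$ runs. Give $P$ the list $(1,\dots,M)$. For $i=J-1,\dots,0$, each $i$-part inside $P$ forms its own list by drawing $M$ entries, independently and uniformly, from the list of its $(i+1)$-part. Say that $\ell$ \emph{owns} a $0$-part if all entries of its list equal $\ell$. When we trace two entries upward, they merge with probability $1/M$ at each step. So a $0$-part has an owner with probability at least $1-M(1-1/M)^J\ge1-\eps$. By symmetry, each $\ell$ owns it with probability between $(1-\eps)/M$ and $1/M$.

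Now make $M$ independent runs of the optimal policy. In run $\ell$, an action is real if $\ell$ owns its $0$-part and an acceptance would violate neither a relaxed cap nor the bound $x_P^*+\kappa$. All other actions are simulated, including those outside $P$. The runs are independent of the lists. Each $0$-part follows a single run, so each element is used at most once and all constraints of capacity at most $\beta_0$ hold. The expected number of real acceptances is at most $x_P^*$.

It remains to show that the caps rarely interfere. Condition on the runs, and let $A_\ell$ be the set accepted in run $\ell$. For a $j$-part $Q\subseteq P$ and $i\le j\le J$, define
\[ Y_i(Q)=\sum_{i\text{-parts }Q'\subseteq Q}\ \frac1M\sum_{\ell\in\mathrm{list}(Q')}|A_\ell\cap Q'| . \]
The number of real acceptances in $Q$ is at most $Y_0(Q)$, and $Y_j(Q)\le\beta_j$. Given the lists above level $i$, the variable $Y_i(Q)$ is a sum of independent terms in $[0,\beta_i/M]$, with mean $Y_{i+1}(Q)$. Let $\delta_i=(\eps\nu/3)\sqrt{\beta_i\beta_j}$, so that $\sum_{i<j}\delta_i\le\nu\beta_j$. As long as $Y_{i+1}(Q)\le2\beta_j$, a Chernoff bound gives
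\[ \Pr\big(Y_i(Q)>Y_{i+1}(Q)+\delta_i\big)\le\exp\Big(-\frac{\delta_i^2M}{6\beta_i\beta_j}\Big)=e^{-\eps^2\nu^2M/54}. \]
Fix an element. For large $M$, a union bound over at most $J^2$ pairs $(i,j)$ shows that, except with probability $\eps/M$, each $j$-part $Q\subseteq P$ containing it satisfies
\begin{equation}\label{eq:blend}
Y_0(Q)\le Y_j(Q)+\nu\beta_j .
\end{equation}
In that case $Y_0(Q)+1\le(1+\eps)\beta_j$, so no relaxed cap blocks the element.

Finally, condition only on run $\ell$, and fix one of its actions in $P$. The variable $Y_J(P)=\frac1M\sum_{\ell'}|A_{\ell'}\cap P|$ averages independent terms in $[0,\beta_J]$. For large $M$, it is at most $x_P^*+\nu\beta_J$ with probability at least $1-\eps$, independently of the lists. Together with~\eqref{eq:blend} and $\nu\beta_J\ge1$, this gives $Y_0(P)+1\le x_P^*+\kappa$. So the action is real with probability at least $(1-\eps)^2/M-\eps/M\ge(1-3\eps)/M$. Summing over the $M$ runs proves the reward bound.
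\end{proof}

\subsection{Final policy and its value guarantee.}

Fix a component $P$ and a target $x\in\{1/n,2/n,\dots,n\}$. Impose the relaxed constraints inside $P$, and a cap of $x+\kappa$ on $P$. After redundant constraints are removed, these form a tree of counters whose height and capacities depend only on $\eps$. Charging a price $y\ge0$ per acceptance, and removing actions of negative net reward, gives a tree program.

Theorem~\ref{thm:main} thus provides an oracle for Lemma~\ref{lem:price}. We apply that lemma with $m=1$, $z=x$, $\eta=\eps$, $W=nw_{\max}$ and $\delta=\eps w_{\max}/n$, where $w_{\max}\le\OPT$ is the largest reward. After polynomially many calls, we obtain a policy for $P$ with value at least a known number $\rho_P(x)$. It accepts at most $x$ elements in expectation, and never more than $x+\kappa$. By Lemma~\ref{lem:blend} and weak duality,
\[ \rho_P(x)\ge(1-6\eps)R_P^*-2\eps w_{\max}/n\qquad\text{whenever }x\ge x_P^*. \]

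By dynamic programming over the laminar tree, choose targets $x_P$ that maximize $\sum_P\rho_P(x_P)$ subject to
\[ \sum_{P\subseteq Q}x_P\le\beta_j+1\qquad\text{for every $j$-part $Q$ with }j>J. \]
Rounding each $x_P^*$ up to the grid is feasible, so the maximum is at least $(1-8\eps)\OPT$.

We run the chosen policies one after another. We skip $P$ if, for some $j>J$, accepting $x_P+\kappa$ more elements would violate the relaxed cap of its $j$-part $Q$. Let $N_P$ be the number of elements that the policy for $P$ would accept. These variables are independent. By taking a convex combination of $N_P$ and the constant $x_P+\kappa$, we obtain $N'_P\in[N_P,x_P+\kappa]$ with mean exactly $x_P$, and hence with variance at most $\kappa x_P$.

If $Q$ causes $P$ to be skipped, then the sum of $N'_{P'}$ over the other components $P'\subseteq Q$ exceeds its mean by more than $\eps\beta_j-1-\kappa\ge\eps\beta_j/2$. This sum has variance at most $2\kappa\beta_j$. So $P$ is skipped with probability at most
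\[ \sum_{j>J}\frac{8\kappa}{\eps^2\beta_j}\le\frac{24\nu}{\eps^3}=\eps . \]
The resulting policy obeys the relaxed constraints and earns at least $(1-9\eps)\OPT$. Lemma~\ref{lem:relax} completes the proof of Theorem~\ref{thm:laminar}.

\section{Hardness for General Graphs.}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by encoding a feedback arc set problem in the order of inspection.

\subsection{The instance.}

For some constant $c_0>0$, it is NP-hard to approximate the vertex cover number $\tau$ of an $n$-vertex cubic graph within an additive $c_0n$~\cite{AK00}. Karp's reduction~\cite{Kar72} builds a digraph with an arc $v^-\to v^+$ for each vertex $v$, and arcs $u^+\to v^-$ and $v^+\to u^-$ for each edge $uv$. The minimum number of backward arcs in a linear order of its vertices is $\tau$. Its underlying graph is simple, bipartite and $4$-regular.

Let $G$ be this underlying graph together with a hub, joined to each vertex by a \emph{spoke}. Each triangle of $G$ consists of an arc and the spokes of its endpoints, so each edge is in at most four triangles. For a small constant $p>0$, assign parameters as follows.
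\begin{center}
\begin{tabular}{c|cccc}
edge $e$ & spoke of $v^-$ & spoke of $v^+$ & arc $v^-\to v^+$ & arc $u^+\to v^-$\\\hline
$(p_e,a_e)$ & $(p,1)$ & $(2p,3)$ & $(3p,1)$ & $(3p,3)$
\end{tabular}
\end{center}
Let $b=3/p$. The value of $e$ is $a_e/p_e$ with probability $p_e$, in which case $e$ is \emph{active}. It is $bn^3$ with probability $n^{-3}$, and $0$ otherwise.

Given an order of the edges and a triangle $T=\{f,g,g'\}$ whose first edge is $f$, put $c_T=p_f\min\{a_g,a_{g'}\}$. The first edge is the spoke of the tail, the spoke of the head, or the arc. For an arc $v^-\to v^+$, these cases give $c_T=p,2p,3p$. For an arc $u^+\to v^-$, they give $c_T=2p,3p,3p$. It is thus best to put all spokes first, and each backward arc then costs an extra $p$. Consequently,
\begin{equation}\label{eq:orders}
\min_{\text{orders}}\sum_Tc_T=p(7n+\tau).
\end{equation}

Consider the following simplified process, in which all edges are inspected in an adaptive order. An edge spanned by the accepted edges earns nothing. Any other edge is inspected either \emph{cautiously}, which earns $b$ and rejects it, or \emph{greedily}, which earns $a_e+b$ and accepts it if it is active. The optimal values of this process and of the real instance differ by $o(1)$. Indeed, we can couple them until the first value $bn^3$ is seen. This event has probability $O(n^{-2})$, and the expected reward after it is $O(n/p)$.

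Define the \emph{loss} $\ell_e$ as $a_e+b$ minus the reward of $e$ in the simplified process.

\subsection{Analysis.}

\begin{lemma}\label{lem:loss}
The minimum expected total loss is $p(7n+\tau)\pm O(p^2n)$, with an absolute implied constant.
\end{lemma}
\begin{proof}
For the upper bound, inspect the edges greedily in an order that attains~\eqref{eq:orders}, with one exception. Whenever the first edge of a triangle in this order is accepted, take the one of its other two edges with smaller $a_e$, breaking ties arbitrarily. If it has not been inspected yet, inspect it cautiously at once. The expected loss from cautious inspections is at most $\sum_Tc_T$.

No edge is inspected after the other two edges of one of its triangles have been accepted. Such an edge would be last in that triangle, and the exception would have been applied to it or to the second edge. So a spanned edge has an active path of length at least three between its endpoints. Between two given vertices there are at most $k4^k$ simple paths of length $k$, as we see by splitting a path at the hub. An edge is therefore spanned with probability at most $\sum_{k\ge3}k(12p)^k=O(p^3)$. This costs $O(p^2)$ per edge.

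For the lower bound, fix any policy. Its inspection order defines random costs $c_T$, whose sum is always at least~\eqref{eq:orders}. Call $e$ \emph{blocked} if the other two edges of one of its triangles are accepted before it is inspected. Let
\[ \ell'_e=a_e\cdot\mathbf 1[e\text{ is not inspected greedily}]+b\cdot\mathbf 1[e\text{ is blocked}]\le\ell_e . \]
For a triangle $T$ whose edges are inspected in the order $f,g,g'$, define
\[ Z_T=\begin{cases}
c_T&\text{if $f$ is not inspected greedily},\\
\ell'_g+\ell'_{g'}&\text{if $f$ is accepted},\\
0&\text{otherwise}.
\end{cases} \]
A greedily inspected $f$ is accepted with probability $p_f$. After that, either $g$ is not inspected greedily, which loses $a_g$, or $g'$ becomes blocked with probability at least $p$, which loses at least $pb=3$ in expectation. Hence $\E Z_T\ge\E c_T$.

Let $N_e\le4$ count the triangles containing $e$ whose first edge differs from $e$ and is accepted. Since $c_T\le3p$ and $a_e\ge1$,
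\[ \sum_TZ_T\le\sum_e(N_e+12p)\,\ell'_e\le(1+12p)\sum_e\ell_e+4\sum_e\ell'_e\cdot\mathbf 1[N_e\ge2]. \]
At most eight edges share a triangle with $e$. If $N_e\ge2$, then two of them are active. If $e$ is also blocked, then three of them are active. So $\E[\ell'_e\cdot\mathbf 1[N_e\ge2]]=O(p^2)+b\cdot O(p^3)=O(p^2)$. Taking expectations gives $\E\sum_e\ell_e\ge p(7n+\tau)-O(p^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:loss},
\[ \OPT=\sum_e(a_e+b)-p(7n+\tau)\pm O(p^2n)\pm o(1), \]
and $\OPT=O(n/p)$. Take $p$ sufficiently small in terms of $c_0$, and then $\eps=p^3$. All values are polynomially bounded, so sampling a polynomial-time $(1-\eps)$-approximate policy estimates $\OPT$ within $O(p^2n)$ with high probability. This determines $\tau$ within $O(pn)\le c_0n$.
\end{proof}

\section{Future Directions.}

Our dependence on $\eps$ comes from iterating a fast-growing function in Lemma~\ref{lem:core}, and again in the recursion on the height. We do not know whether an elementary dependence is possible for laminar matroids.

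Our matroid results concern selection with commitment. When elements are selected only after all probes, we handle uniform matroids of every rank. We leave open the laminar case of that problem, where the difficulty is that one node may have to distinguish unboundedly many scales of value.

\begin{thebibliography}{MMMMM}
\small
\bibitem[AK00]{AK00} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. \emph{Theoretical Computer Science}, 2000.
\bibitem[ANSS19]{ANSS19} N.~Anari, R.~Niazadeh, A.~Saberi, and A.~Shameli. Nearly optimal pricing algorithms for production constrained and laminar Bayesian selection. In \emph{EC}, 2019.
\bibitem[ASZ20]{ASZ20} S.~Agrawal, J.~Sethuraman, and X.~Zhang. On optimal ordering in the optimal stopping problem. In \emph{EC}, 2020.
\bibitem[Bak94]{Bak94} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{Journal of the ACM}, 1994.
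\bibitem[BGK11]{BGK11} A.~Bhalgat, A.~Goel, and S.~Khanna. Improved approximation results for stochastic knapsack problems. In \emph{SODA}, 2011.
\bibitem[BGL+12]{BGL12} N.~Bansal, A.~Gupta, J.~Li, J.~Mestre, V.~Nagarajan, and A.~Rudra. When LP is the cure for your matching woes: Improved bounds for stochastic matchings. \emph{Algorithmica}, 2012.
\bibitem[Bod96]{Bod96} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM Journal on Computing}, 1996.
\bibitem[CIK+09]{CIK09} N.~Chen, N.~Immorlica, A.~R. Karlin, M.~Mahdian, and A.~Rudra. Approximating matches made in heaven. In \emph{ICALP}, 2009.
\bibitem[DGM26]{DGM26} M.~Derakhshan, A.~Ghasemi, and C.~MacRury. Approximation algorithms for action-reward query-commit matching. arXiv:2603.13487, 2026.
\bibitem[DHK05]{DHK05} E.~D. Demaine, M.~Hajiaghayi, and K.~Kawarabayashi. Algorithmic graph minor theory: Decomposition, approximation, and coloring. In \emph{FOCS}, 2005.
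\bibitem[DP24]{DP24} I.~DeHaan and K.~Pashkovich. Matroid Bayesian online selection. arXiv:2406.00224, 2024.
\bibitem[DS20]{DS20} Z.~Dvo\v{r}\'ak and J.-S. Sereni. On fractional fragility rates of graph classes. \emph{Electronic Journal of Combinatorics}, 2020.
\bibitem[EHKS24]{EHKS24} S.~Ehsani, M.~Hajiaghayi, T.~Kesselheim, and S.~Singla. Prophet secretary for combinatorial auctions and matroids. \emph{SIAM Journal on Computing}, 2024.
\bibitem[FLX18]{FLX18} H.~Fu, J.~Li, and P.~Xu. A PTAS for a class of stochastic dynamic programs. In \emph{ICALP}, 2018.
\bibitem[GM13]{GM13} S.~Guha and K.~Munagala. Approximation algorithms for Bayesian multi-armed bandit problems. arXiv:1306.3525, 2013.
\bibitem[Kar72]{Kar72} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 1972.
\bibitem[KP08]{KP08} A.~K\"undgen and M.~J. Pelsmajer. Nonrepetitive colorings of graphs of bounded tree-width. \emph{Discrete Mathematics}, 2008.
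\bibitem[Liu26]{Liu26} Y.~Liu. A PTAS for non-adaptive stochastic top-$k$ sum under general combinatorial constraints. arXiv:2609.03685, 2026.
\bibitem[LLP+21]{LLP21} A.~Liu, R.~Paes Leme, M.~P\'al, J.~Schneider, and B.~Sivan. Variable decomposition for prophet inequalities and optimal ordering. In \emph{EC}, 2021.
\bibitem[LY13]{LY13} J.~Li and W.~Yuan. Stochastic combinatorial optimization via Poisson approximation. In \emph{STOC}, 2013.
\bibitem[SS21]{SS21} D.~Segev and S.~Singla. Efficient approximation schemes for stochastic probing and selection-stopping problems. arXiv:2007.13121. Preliminary version in \emph{EC}, 2021.
\bibitem[Whi88]{Whi88} P.~Whittle. Restless bandits: Activity allocation in a changing world. \emph{Journal of Applied Probability}, 1988.
\end{thebibliography}

\end{document}
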